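\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\signrank}{rank_\pm}
\DeclareMathOperator{\suprank}{rank_0}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\U}{U}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\DISJ}{\mathsf{DISJ}}
\newcommand{\OREQ}{\mathsf{OREQ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\title{Sign-Rank of $k$-Hamming Distance is Exponential in $k$}
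\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that the $k$-Hamming Distance matrix on $n$ bits has sign-rank at most $3^{k+1}$ for every $n$, and at least $\Omega(2^k/\sqrt k)$ once $n$ is large enough. This sharpens the $2^{O(k)}$ upper bound of G\"o\"os, Harms, Imbach, and Sokolov (2025) and proves that its exponential growth is necessary. The unbounded-error communication cost of the problem is therefore $\Theta(k)$ for large $n$. We also show that the support-rank of ``distance at least $k$'' is exactly $2^k$, determine the sign-rank of small-set disjointness over a large universe within a factor of $2$, and give total matrices whose sign-rank is exponential in their inverse margin.
\end{abstract}

\tableofcontents

\section{Introduction}

An identity matrix of any size can be drawn in three dimensions. Place one point per row along a small circle on the unit sphere, and give each column a halfspace through the origin that contains its own point and no other. The \emph{sign-rank} $\signrank(M)$ of a boolean matrix $M$ is the least dimension in which it has such a drawing. Equivalently, it is the least rank of a real matrix that is positive on the $1$-entries of $M$ and negative on the $0$-entries.

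The identity is the case $k=0$ of the \textsc{$k$-Hamming Distance} matrix $\HD_k^n$, whose entry at $x,y\in\zo^n$ is $1$ exactly when $\dist(x,y)=k$. G\"o\"os, Harms, Imbach, and Sokolov \cite{GHIS25} proved that $\signrank(\HD_k^n)=2^{O(k)}$ for all $n$, contrary to earlier conjectures \cite{HHPTZ22,HHM23}. We improve their bound and complement it with an exponential lower bound.

\begin{theorem}\label{thm:main}
For every $k\ge 0$,
\[
\binom{k+2}{\lfloor k/2\rfloor+1}\ \le\ \signrank(\HD_k^n)\ \le\ 3^{k+1}.
\]
The upper bound holds for all $n$. The lower bound holds for all $n$ sufficiently large in terms of $k$.
\end{theorem}

The left side is $\Theta(2^k/\sqrt k)$. For comparison, keeping track of constants in \cite{GHIS25} gives an upper bound of roughly $16^k$, and we know of no earlier lower bound that is superpolynomial in $k$. For example, the topological method of Hatami, Hosseini, and Meng \cite{HHM23}, as sharpened by Frick, Hosseini, and Vasileuski \cite{FHV26}, gives $(2-o(1))k$ for deciding whether the distance is at most $k$.

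The proof in \cite{GHIS25} goes through the \emph{support-rank} $\suprank(M)$, the least rank of a real matrix with the same zero entries as $M$. For the matrix $\HD_{\ge k}^n$ that indicates $\dist(x,y)\ge k$, they place the support-rank between $2^k$ and $4^k$. We close this gap.

\begin{theorem}\label{thm:support}
For all $k\le n$, $\suprank(\HD_{\ge k}^n)=2^k$.
\end{theorem}

\paragraph{Generalization.}
The same arguments apply to every function of the Hamming distance. What matters is the last point at which the function fails to have period $2$.

\begin{theorem}\label{thm:symmetric}
Let $D\colon\{0,1,2,\dots\}\to\zo$. If $k$ is the largest integer with $D(k)\ne D(k+2)$, then both bounds of Theorem~\ref{thm:main} hold for the matrices $D(\dist(x,y))$. If $D(k)\neq D(k+2)$ for infinitely many $k$, then their sign-rank is unbounded.
\end{theorem}

These lower bounds use Ramsey's theorem, so they need $n$ to be enormous. A second argument gives the weaker bound $2^{k/2}$ already when $n$ is doubly exponential in $k$ (Corollary~\ref{cor:explicit}). It concerns the OR of $r$ equalities. This is the matrix $\OREQ_r^N$ whose entry at $x,y\in[N]^r$ is $1$ exactly when $x_i=y_i$ for some $i$.

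\begin{theorem}\label{thm:oreq}
There is a constant $C$ such that, for all $r\ge1$ and $N\ge 2^{Cr2^r}$,
\[
2^r\le\signrank(\OREQ_r^N)\le 2^{r+1}-1 .
\]
\end{theorem}

Section~\ref{sec:technique} sets up the main lower-bound technique. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:support}, and Section~\ref{sec:general} proves the generalizations. First we relate the results to earlier work.

\subsection{Context and Consequences for Margin and Communication}

\paragraph{Sign-rank against margin.}
A boolean matrix has \emph{margin} at least $\gamma$ if it can be drawn with unit vectors, in any dimension, so that all row--column inner products have absolute value at least $\gamma$. Linial, Mendelson, Schechtman, and Shraibman \cite{LMSS07} asked whether sign-rank is bounded by a function of $1/\gamma$. The answer is no for partial matrices \cite{HHM23}. For total matrices the question is, to our knowledge, still open (see \cite{GHRS26}). We do not settle it, but Theorem~\ref{thm:oreq} shows that any such function must be at least exponential.

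\begin{corollary}\label{cor:margin}
For every $r\geq 1$ there is a total boolean matrix with $2^{O(r^22^r)}$ rows and columns, margin at least $1/(2r+2)$, and sign-rank at least $2^r$.
\end{corollary}

\begin{proof}
Take $\OREQ_r^N$ with $N=\lceil 2^{Cr2^r}\rceil$, and let $e_1,\dots,e_N$ be orthonormal. The vectors $(e_{x_1},\dots,e_{x_r},1)$ and $(e_{y_1},\dots,e_{y_r},-\frac12)$ have length at most $\sqrt{r+1}$, and their inner product is $|\{i:x_i=y_i\}|-\frac12$.
\end{proof}

Random projection bounds the sign-rank of an $S\times S$ matrix of margin $\gamma$ by $O(\gamma^{-2}\log S)$ \cite{BES02}. Our examples have $\gamma^{-1}=O(\log\log S)$ and meet this bound up to a factor polynomial in $\log\log S$.

Strong sign-rank lower bounds are known for decision lists of equalities \cite{CM22} and, very recently, for intersections of two halfspaces \cite{BJ26}. Those proofs follow Forster \cite{For02} in showing that every drawing has small average margin. By the margin bound above, that approach alone gives only $O(r)$ for $\OREQ_r^N$.

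\paragraph{Unbounded-error communication.}
The private-coin unbounded-error cost of $M$ is $\U(M)=\log_2\signrank(M)\pm O(1)$ \cite{PS86}. For large $n$, Theorem~\ref{thm:main} thus says that
\[
k-O(\log k)\ \le\ \U(\HD_k^n)\ \le\ (\log_2 3)\,k+O(1),
\]
while the public-coin bounded-error cost is $\Theta(k\log k)$ \cite{HSZZ06,Sag18}. Hatami and Qian \cite{HQ17} determined $\U$ for all functions $D$ of the distance, up to factors polylogarithmic in $n$, in terms of the \emph{number} of $t$ with $D(t)\ne D(t+2)$. Theorem~\ref{thm:symmetric} shows that, for fixed $D$ and large $n$, the cost is governed by the \emph{largest} such $t$.

\section{Technique: Cross-Ratios}\label{sec:technique}

Our lower bound turns information about the signs of a low-rank matrix into information about the magnitudes of its entries. Rows and columns can be rescaled without changing signs or rank, so we need a quantity that ignores scaling.

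\begin{definition}[Cross-Ratio]
Suppose a real matrix $F$ is positive on the four entries in rows $x,x'$ and columns $y,y'$. Their \emph{cross-ratio} is
\[
\cro(x,x';y,y')=\frac{F(x',y)/F(x',y')}{F(x,y)/F(x,y')} .
\]
\end{definition}

This is the factor by which the ratio of column $y$ to column $y'$ grows as we move from row $x$ to row $x'$. It is unchanged by positive scaling of rows and columns. Swapping the two rows, or the two columns, inverts it. It also satisfies the chain rule
\begin{equation}\label{eq:chain}
\cro(x,x';y,y'')=\cro(x,x';y,y')\cdot\cro(x,x';y',y'').
\end{equation}

\paragraph{Why cross-ratios?}
A large identity submatrix forces large support-rank. For sign-rank this fails, since the identity has sign-rank at most $3$. However, a low-rank matrix with the signs of the identity must have entries of very different magnitudes, and we can exploit this:
\begin{itemize}
\item (Section~\ref{sec:equality}): Every low-rank sign representation of a large identity matrix has a huge cross-ratio, in a prescribed position.
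\item (Section~\ref{sec:independence}): Columns whose pairwise ratios grow quickly along the diagonals of a grid are linearly independent.
\end{itemize}
Ramsey's theorem will carry the first statement to all the positions required by the second. Ramsey arguments were used for oracle lower bounds on Hamming distance problems in \cite{FHHH24}, and for extracting fast-growing subsequences in \cite{BM14}.

\subsection{From Signs to Cross-Ratios via Pigeonhole}\label{sec:equality}

\begin{lemma}\label{lem:equality}
For all $d,K\ge1$ there is $L=L(d,K)$ with the following property. Let $G\in\R^{L\times L}$ have rank at most $d$, negative diagonal entries, and positive off-diagonal entries. Then there are indices $c<i<j<c'$ with $\cro(i,j;c,c')>K$.
\end{lemma}

We need two standard facts.

\begin{fact}\label{fact:net}
The unit ball of a normed space of dimension at most $d$ can be partitioned into at most $(1+4/\eps)^d$ sets of diameter at most $\eps$.
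\end{fact}

\begin{proof}
By comparing volumes, a maximal $\eps/2$-separated subset has at most this many points. Assign each point of the ball to a nearest one.
\end{proof}

\begin{fact}\label{fact:monge}
Let $K\ge s!$. Suppose that in a positive $s\times s$ matrix, the cross-ratios $\cro(i,j;c,c')$ with $i<j$ and $c<c'$ are all less than $1/K$, or all greater than $K$. Then the matrix is nonsingular.
\end{fact}

\begin{proof}
Reversing the columns if necessary, assume the first case. In the expansion of the determinant, undoing an inversion of a permutation multiplies the absolute value of its term by more than $K$. So the diagonal term is more than $K$ times each of the other $s!-1$ terms in absolute value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equality}]
We may assume $K\ge(d+1)!$. Let $\eps=1/(K+2)$ and fix an integer $h>2(1+4/\eps)^d$. Suppose, towards a contradiction, that
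\begin{equation}\label{eq:nested}
\cro(i,j;c,c')\le K\qquad\text{whenever } c<i<j<c'.
\end{equation}

\emph{Step 1: cross-ratios on one side of the diagonal.}
Color each set of four indices $i_1<i_2<i_3<i_4$ by recording, for each of $\cro(i_1,i_2;i_3,i_4)$ and $\cro(i_3,i_4;i_1,i_2)$, whether it is below $1/K$, above $K$, or neither. If $L$ is large enough, Ramsey's theorem gives $h+2$ indices on which the color is constant. Rename them $0,1,\dots,h+1$ in order.

Since $h+2\geq 2(d+1)$, the first $d+1$ and the last $d+1$ indices span two positive square submatrices, one on each side of the diagonal. Both are singular, so Fact~\ref{fact:monge} rules out ``below'' and ``above''. Hence
\begin{equation}\label{eq:oneside}
1/K\le\cro(i,j;c,c')\le K\qquad\text{whenever } i<j<c<c' \text{ or } c<c'<i<j.
\end{equation}

\emph{Step 2: columns do not grow away from the diagonal.}
Scale each row $i\in[h]$ by a positive number so that $G(i,0)\,G(i,h+1)=1$. For distinct $i,j,c\in[h]$ we then have
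\[
\left(\frac{G(j,c)}{G(i,c)}\right)^2=\cro(i,j;c,0)\cdot\cro(i,j;c,h+1).
\]
If $c<i<j$, the first factor is at most $K$ by \eqref{eq:oneside}, and the second by \eqref{eq:nested}. If $j<i<c$, the first factor equals $\cro(j,i;0,c)$ and is at most $K$ by \eqref{eq:nested}, and the second is at most $K$ by \eqref{eq:oneside}. Therefore
\begin{equation}\label{eq:decay}
G(j,c)\le K\cdot G(i,c)\qquad\text{whenever $i$ lies strictly between $c$ and $j$.}
\end{equation}

\emph{Step 3: three nearby columns.}
Restrict $G$ to $[h]\times[h]$ and scale each column by a positive number so that it has $\ell_\infty$-norm $1$. This preserves \eqref{eq:decay}. The columns span a space of dimension at most $d$, so by Fact~\ref{fact:net} some three columns $c_1<c_2<c_3$ are pairwise within $\ell_\infty$-distance $\eps$.

Since $G(c_2,c_2)<0$, both $G(c_2,c_1)$ and $G(c_2,c_3)$ are at most $\eps$. By \eqref{eq:decay},
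\[
0<G(j,c_1)\le K\eps\ \text{ for all } j\ge c_2,\qquad 0<G(j,c_3)\le K\eps\ \text{ for all } j\le c_2 .
\]
Column $c_2$ is within $\eps$ of both of these columns. So all its entries have absolute value at most $(K+1)\eps<1$, contradicting its normalization.
\end{proof}

\subsection{From Cross-Ratios to Rank via Grid Diagonals}\label{sec:independence}

\begin{lemma}\label{lem:independence}
Let $F$ be a positive matrix with $R\ge2$ columns and with rows indexed by $[T]^a$, where $T>aR^2$. Suppose that for every ordered pair of distinct columns $y,y'$ there is a direction $\sigma\in\{\pm1\}^a$ such that
\[
\cro(x,x';y,y')>R\qquad\text{whenever $x'-x$ is a positive multiple of $\sigma$.}
\]
Then $\rank(F)=R$.
\end{lemma}

\begin{proof}
Suppose $\sum_y\alpha_yF(x,y)=0$ for all $x$, with $\alpha\ne0$. Label each row $x$ by a pair $(y,y')$ of columns that give the largest and second largest of the numbers $|\alpha_y|F(x,y)$. The largest term is nonzero and is cancelled by the others, so $\alpha_y,\alpha_{y'}\ne0$ and
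\[
1\le\frac{|\alpha_y|\,F(x,y)}{|\alpha_{y'}|\,F(x,y')}\le R .
\]
Two rows $x,x'$ with the same label $(y,y')$ therefore have $\cro(x,x';y,y')\le R$. So this label occurs at most once on each line in its direction $\sigma$. At most $aT^{a-1}$ such lines meet the grid, because each has a first grid point, which lies on one of $a$ fixed faces. There are at most $R^2$ labels, so $T^a\le R^2aT^{a-1}$, a contradiction.
\end{proof}

\section{Sign-Rank of \texorpdfstring{$k$}{k}-Hamming Distance}\label{sec:main}

We now prove Theorems~\ref{thm:main} and~\ref{thm:support}. Throughout, strings in $\zo^n$ are identified with subsets of $[n]$.

\subsection{The Upper Bound}

Like \cite{GHIS25}, we test whether the distance is at least $m$ with an $m\times m$ determinant. The saving comes from making each row of the determinant depend on a single number from Alice and a single number from Bob.

\begin{proposition}\label{prop:multilinear}
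For all $n$ and $m$, there are rank-one matrices $Z_1,\dots,Z_m$ indexed by $\zo^n\times\zo^n$, and multilinear real polynomials $P_0,\dots,P_m$ in $m$ variables, such that for all $0\le s\le m$,
\[
\forall x,y\in\zo^n\colon\qquad P_s\big(Z_1(x,y),\dots,Z_m(x,y)\big)\ne0\iff\dist(x,y)\ge s .
\]
\end{proposition}

Every monomial in $Z_1,\dots,Z_m$, taken entry-wise, has rank at most one. Since $P_k$ has at most $2^k$ monomials when $m=k$, we get $\suprank(\HD^n_{\ge k})\le2^k$. Conversely, as observed in \cite{GHIS25}, the subsets of $[k]$ induce a $2^k\times2^k$ permutation submatrix of $\HD^n_{\ge k}$. This proves Theorem~\ref{thm:support}.

To pass to sign-rank, we square and use widely separated weights, as in \cite{HHPTZ22,GHIS25}. All the $P_s$ share their variables, so combining them costs nothing extra.

\begin{corollary}\label{cor:upper}
A boolean matrix whose entry at $x,y\in\zo^n$ depends only on $\min(\dist(x,y),m)$ has sign-rank at most $3^m$.
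\end{corollary}

\begin{proof}
Let $\xi_s\in\{\pm1\}$ be the sign required when $\min(\dist(x,y),m)=s$, and evaluate $\sum_{s=0}^m\xi_sW^sP_s^2$ entry-wise at $Z_1,\dots,Z_m$. At each entry, the last nonzero summand has $s=\min(\dist(x,y),m)$. If $W$ is large enough, that summand determines the sign. The polynomial has degree at most $2$ in each variable, so it has at most $3^m$ monomials.
\end{proof}

Taking $m=k+1$ gives the upper bound of Theorem~\ref{thm:main}.

To prove the proposition, we encode sets as rational functions, so that common elements cancel in a quotient. This idea comes from the set reconciliation protocol of Minsky, Trachtenberg, and Zippel \cite{MTZ03}. The particular factors we use are those in the generating function for Schur's $Q$-functions \cite[III.8]{Mac95}.

\begin{proof}[Proof of Proposition~\ref{prop:multilinear}]
For $x\subseteq[n]$, let $\rho_x(t)=\prod_{i\in x}\frac{i+t}{i-t}$. For any $x,y$,
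\[
\frac{\rho_x(t)}{\rho_y(t)}=\frac{Q(t)}{Q(-t)},\qquad\text{where}\qquad Q(t)=\prod_{i\in x\setminus y}(i+t)\prod_{i\in y\setminus x}(i-t).
\]
The polynomial $Q$ has degree $\dist(x,y)$. Its roots are nonzero and have distinct absolute values, so $Q(t)$ and $Q(-t)$ are coprime. For $s\geq 1$, consider the rational functions
\[
\varphi_\ell(t)=t^\ell-\frac{\rho_x(t)}{\rho_y(t)}\,(-t)^\ell,\qquad 0\le\ell<s .
\]
A linear dependence among them is the same as a nonzero polynomial $q$ of degree less than $s$ with
\[
q(t)\,Q(-t)=Q(t)\,q(-t).
\]
If $\dist(x,y)<s$, then $q=Q$ is a solution. Conversely, by coprimality every solution is divisible by $Q$, which forces $\dist(x,y)<s$. So $\varphi_0,\dots,\varphi_{s-1}$ are linearly independent exactly when $\dist(x,y)\ge s$.

Functions are linearly independent if and only if they have a nonsingular evaluation matrix. Hence $\det(\varphi_\ell(t_j))_{j\in[s],\,0\le \ell<s}$ is a nonzero rational function of $t_1,\dots,t_s$ when $\dist(x,y)\ge s$, and is identically zero otherwise. There are finitely many triples $(x,y,s)$ with $s\leq m$. We can therefore fix real numbers $t_1,\dots,t_m\notin\{\pm1,\dots,\pm n\}$ at which none of the nonzero determinants vanishes. Now set $P_0=1$ and
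\[
Z_j(x,y)=\frac{\rho_x(t_j)}{\rho_y(t_j)},\qquad P_s(z_1,\dots,z_m)=\det\big(t_j^\ell-z_j(-t_j)^\ell\big)_{j\in[s],\,0\le\ell<s}.
\]
Each $Z_j$ has rank one. The variable $z_j$ occurs only in row $j$, whose entries are affine in it, so $P_s$ is multilinear.
\end{proof}

\subsection{The Lower Bound}

The lower bound uses only strings of low weight.

\begin{theorem}\label{thm:disjointness}
Let $a,b\ge1$, and let $n$ be sufficiently large in terms of $a$ and $b$. Let $F$ be a real matrix with rows indexed by the $a$-subsets and columns by the $b$-subsets of $[n]$, such that
\[
F(x,y)>0\ \text{ if } x\cap y=\emptyset,\qquad F(x,y)<0\ \text{ if } |x\cap y|=1 .
\]
Then $\rank(F)\ge\binom{a+b}{a}$.
\end{theorem}

Take $a=\lfloor k/2\rfloor+1$ and $b=k+2-a$. An $a$-set and a $b$-set are at distance $k+2$ if they are disjoint, and at distance $k$ if they share exactly one element. So any matrix with the signs of $\HD_k^n$ contains, after negation, a submatrix as in Theorem~\ref{thm:disjointness}. This gives the lower bound of Theorem~\ref{thm:main}.

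\subsection{Proof of Theorem~\ref{thm:disjointness}}

There are $R=\binom{a+b}{a}$ ways to interleave a $b$-set with an $a$-set. We choose one column for each and show that these columns are linearly independent. Suppose, towards a contradiction, that $\rank(F)<R$. Let $L=L(R,R)$ be given by Lemma~\ref{lem:equality}, and let $T=\max(L,\,aR^2+1)$.

\paragraph{A homogeneous ground set.}
Consider quadruples $(x,x',y,y')$ of two rows and two columns in which $x\cup x'$ is disjoint from $y\cup y'$. Call a quadruple \emph{steep} if $\cro(x,x';y,y')>R$. Two quadruples have the same \emph{order type} if an increasing bijection between their unions maps one quadruple to the other.

The number of order types is bounded in terms of $a$ and $b$, and a quadruple is determined by its type and its union. Each type therefore defines a $2$-coloring, steep or not, of the subsets of $[n]$ of some fixed size. Applying Ramsey's theorem once per type, we obtain a set of $aT+(a+1)b$ elements within which steepness depends only on the order type. Split this set into consecutive blocks
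\[
Y_0<X_1<Y_1<X_2<\dots<X_a<Y_a,\qquad |X_p|=T,\quad|Y_p|=b .
\]

\paragraph{The submatrix.}
Our rows are the sets with one element in each $X_p$. We identify each $X_p$ with $[T]$ in order, so that these rows form the grid $[T]^a$. Our columns are indexed by the $R$ nondecreasing functions $g\colon[b]\to\{0,\dots,a\}$:
\[
y_g=\{\text{the $q$-th element of }Y_{g(q)}\ :\ q\in[b]\}.
\]
These rows and columns are disjoint sets, so the submatrix is positive. For nondecreasing $g$ and $g'$, we say that $g\to g'$ is a \emph{step across $p$} if $g'$ is obtained by raising a single value of $g$ from $p-1$ to $p$.

\begin{claim}\label{claim:step}
If $g\to g'$ is a step across $p$, then $\cro(x,x';y_g,y_{g'})>R$ for all $x,x'\in[T]^a$ with $x_p<x'_p$.
\end{claim}

\begin{proof}
Define rows $x^{(1)},\dots,x^{(L)}\in[T]^a$ coordinate by coordinate:
\[
x^{(i)}_\ell=\begin{cases} i&\text{if } x_\ell<x'_\ell,\\ 1&\text{if } x_\ell=x'_\ell,\\ L+1-i&\text{if } x_\ell>x'_\ell.\end{cases}
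\]
For $i<j$, the pair $x^{(i)},x^{(j)}$ compares in every coordinate as $x,x'$ does. Also $x_p^{(i)}=i$.

Let $w=y_g\cap y_{g'}$, a set of size $b-1$. For $c\in[L]$, let $y^{(c)}$ consist of $w$ and the $c$-th element of $X_p$. Then $x^{(i)}$ and $y^{(c)}$ share exactly one element if $i=c$, and are disjoint otherwise. So Lemma~\ref{lem:equality} applies to $G(i,c)=F(x^{(i)},y^{(c)})$. It gives $c<i<j<c'$ such that $(x^{(i)},x^{(j)},y^{(c)},y^{(c')})$ is steep.

We check that $(x,x',y_g,y_{g'})$ has the same order type. The set $w$ is the same in both quadruples, and within each $X_\ell$ the two rows compare in the same way. It remains to locate the two column elements outside $w$.
\begin{itemize}
\item Since $g$ and $g'$ are both nondecreasing, the element of $y_g\setminus w$ lies in $Y_{p-1}$ above all of $w\cap Y_{p-1}$. In the union of the quadruple, it is therefore the immediate predecessor of $x_p$.
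\item Likewise, the element of $y_{g'}\setminus w$ lies in $Y_p$ below all of $w\cap Y_p$, so it is the immediate successor of $x'_p$.
\end{itemize}
These are the positions that $c$ and $c'$ occupy in the steep quadruple. Hence $(x,x',y_g,y_{g'})$ is steep too.
\end{proof}

\paragraph{Comparing two arbitrary columns.}
Write $\lambda_p(g)=|\{q:g(q)\ge p\}|$ for $p\in[a]$. A step across $p$ increases $\lambda_p$ by one and leaves the other $\lambda_\ell$ unchanged. Given $g\ne g'$, define $\sigma\in\{\pm1\}^a$ by
\[
\sigma_p=+1\iff\lambda_p(g')>\lambda_p(g).
\]
Let $g_0$ be the pointwise minimum of $g$ and $g'$. It is nondecreasing. The sets counted by $\lambda_p$ are final segments of $[b]$, so $\lambda_p(g_0)=\min(\lambda_p(g),\lambda_p(g'))$.

We can walk from $g_0$ to $g'$ by steps, each time raising by one the last value that is still too small. This keeps the function nondecreasing. If the walk has a step across $p$, then $\lambda_p(g')>\lambda_p(g_0)$, so $\sigma_p=+1$. In the same way we can walk from $g_0$ to $g$, using only steps across those $p$ with $\sigma_p=-1$.

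Now let $x'-x$ be a positive multiple of $\sigma$. We have
\[
\cro(x,x';y_g,y_{g'})=\cro(x',x;y_{g_0},y_g)\cdot\cro(x,x';y_{g_0},y_{g'}).
\]
Expand both factors along the two walks using \eqref{eq:chain}. Each step of the walk to $g$ has $x'_p<x_p$, and each step of the walk to $g'$ has $x_p<x'_p$. By Claim~\ref{claim:step}, every step contributes a factor greater than $R$. There is at least one step, so $\cro(x,x';y_g,y_{g'})>R$.

Lemma~\ref{lem:independence} now shows that our submatrix has rank $R$, a contradiction. \qed

\section{Generalizations and Explicit Bounds}\label{sec:general}

\subsection{All Functions of the Distance}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Our deduction of the lower bound from Theorem~\ref{thm:disjointness} used only that distances $k$ and $k+2$ receive opposite signs. It therefore applies to every $k$ with $D(k)\ne D(k+2)$. This gives the lower bound and the statement about infinitely many $k$.

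If $k$ is the largest such integer, then either $D(t)$ or $D(t)\oplus(t\bmod2)$ is constant for $t\ge k+1$. Multiplying a matrix entry-wise by $(-1)^{\dist(x,y)}=(-1)^{|x|}(-1)^{|y|}$ preserves its rank. In both cases, Corollary~\ref{cor:upper} gives sign-rank at most $3^{k+1}$.
\end{proof}

\subsection{The Bound for Disjointness is Tight}

Let $\DISJ^n_{a,b}$ be the matrix that indicates whether an $a$-subset and a $b$-subset of $[n]$ are disjoint. For this matrix, Theorem~\ref{thm:disjointness} loses less than a factor of $2$.

\begin{theorem}\label{thm:disj-tight}
For all $a,b\geq 1$ and sufficiently large $n$, $\binom{a+b}{a}\le\signrank(\DISJ^n_{a,b})\le2\binom{a+b}{a}-1$.
\end{theorem}

\begin{proof}
Only the upper bound remains. We construct a sign representation $F_{a,b}$ by induction, starting from the all-ones matrix when $a=0$ or $b=0$. Otherwise, write $s=\max x$ and $t=\max y$, and set
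\[
F_{a,b}(x,y)=W^{s-t}F_{a-1,b}(x\setminus\{s\},y)+W^{t-s}F_{a,b-1}(x,y\setminus\{t\})-\sqrt W
\]
for a sufficiently large $W$. If $s>t$, then $s\notin y$, and the first term dominates and has the correct sign. The case $s<t$ is symmetric. If $s=t$, then the sets intersect and the last term dominates. The matrices $W^{s-t}$ and $W^{t-s}$ have rank one, so $\rank(F_{a,b})\le\rank(F_{a-1,b})+\rank(F_{a,b-1})+1$. Pascal's rule completes the induction.
\end{proof}

\subsection{A Lower Bound Without Ramsey's Theorem}

For Theorem~\ref{thm:oreq}, we combine a pigeonhole argument with the following result.

\begin{theorem}[Forster \cite{For02}]\label{thm:forster}
Let $v_1,\dots,v_S\in\R^d$, with $S\ge d$, be such that any $d$ of them are linearly independent. Then there is an invertible matrix $A$ for which the unit vectors $\tilde v_j=Av_j/\|Av_j\|_2$ satisfy $\frac1S\sum_j\tilde v_j\tilde v_j^{T}=I/d$.
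\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:oreq}]
We work with the negated signs, so an entry is positive exactly when $x$ and $y$ agree nowhere. For the upper bound, set $F_0=1$ and
\[
F_r=(W^{x_r-y_r}+W^{y_r-x_r})\,F_{r-1}-\sqrt W,
\]
where $F_{r-1}$ is applied to the first $r-1$ coordinates and $W$ is large in terms of $F_{r-1}$. This has the correct signs, and $\rank(F_r)\le2\rank(F_{r-1})+1$.

For the lower bound, suppose $F(x,y)=\langle u_x,v_y\rangle$ has the correct signs, with $u_x,v_y\in\R^d$ and $d<2^r$. Perturb the $v_y$ into general position without changing any sign, and take $A$ from Theorem~\ref{thm:forster}. Apply $A$ to the $v_y$ and $A^{-T}$ to the $u_x$, and normalize. Now all the vectors are unit vectors, and
\begin{equation}\label{eq:isotropic}
\forall x\in[N]^r\colon\qquad\E_y\big[F(x,y)^2\big]=1/d .
\end{equation}
Let $\theta=2^{-r-1}$ and $\eps=3^{-r}\theta$.

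\emph{Step 1: entries with an agreement are tiny.}
By Fact~\ref{fact:net}, we can partition $[N]^r$ into at most $J=(1+4/\eps)^d$ classes, within each of which the $u_x$ are pairwise within distance $\eps$. Call $x$ \emph{good} if
\begin{itemize}
\item its class has more than $rN^{r-1}$ members, and
\item for each $i\in[r]$, its class has more than $rN^{r-2}$ members $x'$ with $x'_i=x_i$.
\end{itemize}
At most $J\cdot rN^{r-1}+rJN\cdot rN^{r-2}$ strings are not good. This is a fraction $r(r+1)J/N$ of all strings. Since $J=2^{O(r2^r)}$, the fraction is at most $\theta$ if $C$ is large enough.

Suppose $x$ is good and $x_i=y_i$. At most $rN^{r-1}$ strings agree with $y$ somewhere, so the class of $x$ contains some $x^+$ with $F(x^+,y)>0$. At most $rN^{r-2}$ strings agree with $y$ at $i$ and also elsewhere, so the class contains some $x^-$ that agrees with $y$ only at $i$, and $F(x^-,y)<0$. The entry $F(x,y)$ is within $\eps$ of both. Therefore
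\begin{equation}\label{eq:tiny}
|F(x,y)|\le\eps\qquad\text{whenever $x$ is good and agrees with $y$ somewhere.}
\end{equation}
(This uses the signs only of entries with at most one agreement.)

\emph{Step 2: the spectral norm is small.}
This step is a product eigenvalue bound in the style of Hoffman and Lov\'asz \cite{Lov79}. Let $\alpha,\beta\colon[N]^r\to\R$ satisfy $\E[\alpha^2],\E[\beta^2]\le1$, with $\alpha$ supported on good strings. The functions $f(x)=\alpha(x)u_x$ and $g(y)=\beta(y)v_y$ have norm at most $1$ in $L^2([N]^r;\R^d)$ under the uniform measure.

Let $E_i$ be the operator that averages over coordinate $i$. It is an orthogonal projection, so $2E_i-I$ is an isometry. Hence
\[
1\ \ge\ \Big|\Big\langle f,\ \prod_{i=1}^r(2E_i-I)\,g\Big\rangle\Big|
\ =\ \Big|\sum_{B\subseteq[r]}(-1)^{|B|}\,2^{r-|B|}\ \E_{(x,y)\sim\pi_B}\big[\alpha(x)\beta(y)F(x,y)\big]\Big| ,
\]
where $\pi_B$ is the uniform distribution on pairs that agree on $B$. Both marginals of $\pi_B$ are uniform. So by \eqref{eq:tiny} and Cauchy--Schwarz, each expectation with $B\ne\emptyset$ has absolute value at most $\eps$. Together these terms contribute at most $3^r\eps=\theta$. The term $B=\emptyset$ therefore satisfies
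\[
\big|\E_{x,y}[\alpha(x)\beta(y)F(x,y)]\big|\le(1+\theta)\,2^{-r}.
\]

\emph{Step 3: comparing norms.}
Let $F'$ consist of the good rows of $N^{-r}F$. By Step 2, its spectral norm is at most $(1+\theta)2^{-r}$. By \eqref{eq:isotropic}, its squared Frobenius norm is at least $(1-\theta)/d$. Since $\rank(F')\le d$, we get $(1-\theta)/d\le d\,(1+\theta)^24^{-r}$. Thus
\[
d\ \ge\ 2^r\,\frac{1-\theta}{1+\theta}\ >\ 2^r(1-2\theta)\ =\ 2^r-1,
\]
contradicting $d<2^r$.
\end{proof}

\begin{corollary}\label{cor:explicit}
For all $n\ge\max(2k,3)$, $\signrank(\HD_k^n)\ge\min\big(2^{k/2},\ \Omega(\log n/\log\log n)\big)$.
\end{corollary}

\begin{proof}
We may assume that $n$ exceeds a large constant. Take the largest $r\le\lfloor k/2\rfloor+1$ for which $N=\lceil2^{Cr2^r}\rceil$ satisfies $rN\le n/2$. Then $2^r$ is at least the claimed bound.

Encode each symbol of a string in $[N]^r$ by the corresponding weight-one string in $\zo^N$. Append $k+2-2r\le n/2$ coordinates that are $0$ in all rows and $1$ in all columns, and pad with zeros to length $n$. Pairs with no agreement are now at distance $k+2$, and pairs with exactly one agreement are at distance $k$. The lower bound proof of Theorem~\ref{thm:oreq} used only the signs of these entries, so the sign-rank is at least $2^r$.
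\end{proof}

\section{Open Problems}

Theorem~\ref{thm:main} leaves the base of the exponential between $2$ and $3$. By Theorem~\ref{thm:disj-tight}, a larger base in the lower bound would need more than the sign conditions of Theorem~\ref{thm:disjointness}.

\begin{question}
What is the exponential growth rate of $\sup_n\signrank(\HD_k^n)$ as a function of $k$?
\end{question}

We also do not know how large $n$ must be before exponential growth sets in. For $n\ge2k$, Corollary~\ref{cor:explicit} gives $\U(\HD_k^n)=\Omega(\min(k,\log\log n))$. In the other direction, the matrix $\frac12-(\dist(x,y)-k)^2$ has rank $O(n^2)$, so $\U(\HD_k^n)=O(\min(k,\log n))$.

\begin{question}
Is $\U(\HD_k^n)=\Theta(\min(k,\log n))$ for all $1\le k\le n/2$?
\end{question}

\end{document}
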